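\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fk}{\mathrm{FK}}
\newcommand{\ber}[1]{\mathrm{Ber}_{#1}}
\newcommand{\en}{\mathcal E}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\domi}{\preccurlyeq}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[FK dominations and thinning thresholds: short proofs]{Short proofs of the stochastic dominations for FK percolation and of the thinning thresholds for the Ising energy field}
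\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cahen and Sep\'ulveda compared the intersection and the union of two independent FK percolations with a single one. They also found the exact thinning parameters, $1-e^{-2J}$ and $1-e^{-4J}$, that restore two forms of monotonicity and of the FKG property for the Ising energy field. We give simpler proofs of these theorems in their full generality.

Both FK comparisons follow from one observation: the law of the intersection has an increasing density with respect to the measure it should dominate. The threshold $1-e^{-4J}$ follows from Ginibre's duplication argument on the original graph, with no duality and no random currents.
\end{abstract}

\maketitle

\section{Introduction}
Let $G=(V,E)$ be a finite graph. For $\sigma\in\{\pm1\}^V$ and an edge $e=vw$, write $\tau_e=\tau_e(\sigma)=\sigma_v\sigma_w$, and set
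\[
Z(K)=\sum_{\sigma}e^{K\cdot\tau},\qquad K\cdot\tau=\sum_{e\in E}K_e\tau_e,\qquad K\in\R^E .
\]
The free Ising model with coupling constants $J\in(0,\infty)^E$ gives $\sigma$ the probability $e^{J\cdot\tau}/Z(J)$. Its \emph{energy field} is the percolation configuration $\xi_e=(1+\tau_e)/2$, whose law we denote by $\en_J$.

In general, $\en_J$ neither increases stochastically with $J$ \cite{Hag} nor has the FKG property \cite{Kla}. Cahen and Sep\'ulveda \cite{CS} determined how much independent thinning repairs these failures, and for this purpose proved a comparison between FK percolations with different cluster weights. The three theorems below are theirs; see \cite[Theorems 1.1, 1.2, 1.4, 4.1 and 4.5]{CS}. Our contribution is a simpler way to prove them.

We identify configurations in $\{0,1\}^E$ with their sets of open edges. Operations and inequalities between parameters, including strict inequalities, are read edge by edge. We write $\ber p$ for Bernoulli percolation, $\domi$ for stochastic domination, and $\mu\cap\nu$ and $\mu\cup\nu$ for the laws of the intersection and union of independent samples of $\mu$ and $\nu$. A measure \emph{has the FKG property} if any two increasing functions have nonnegative covariance.

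\subsection{Dominations for FK percolation}
Let $k(\omega)$ be the number of components of $(V,\omega)$, and let $\fk_{p,q}(\omega)\propto q^{k(\omega)}\ber p(\omega)$.

\begin{theorem}\label{t.FK}
For all $q,\tilde q\ge1$ and $p,\tilde p\in[0,1]^E$,
\begin{align}
\fk_{p\tilde p,q\tilde q}&\domi\fk_{p,q}\cap\fk_{\tilde p,\tilde q},\label{e.cap}\\
\fk_{\widehat p,q\tilde q}&\succcurlyeq\fk_{p,q}\cup\fk_{\tilde p,\tilde q},\label{e.cup}
\end{align}
where
\[
\widehat p=\frac{N}{N+(1-p)(1-\tilde p)},\qquad N=p\tilde p+p\tilde q(1-\tilde p)+\tilde pq(1-p).
\]
In particular, if $p\le\tilde p$ then, with the convention $0/0=1$,
\begin{equation}\label{e.move}
\fk_{p,q}\domi\fk_{\tilde p,q}\cap\ber{p/\tilde p}.
\end{equation}
\end{theorem}

As noted in \cite{CS}, versions of the case $\tilde q=1$ appeared earlier in \cite{LS,Sev}. A comparison of the same kind for the union with a Bernoulli percolation is proved in \cite[Appendix A]{BJO}.

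\subsection{Thresholds for the energy field}
Put
\[
\en_{J,p}=\en_J\cap\ber p,\qquad p(J)=1-e^{-2J},\qquad p^\dagger(J)=1-e^{-4J}.
\]
The Edwards--Sokal coupling \cite{ES}, \cite[Theorem 1.13]{Gri} gives $\en_{J,p(J)}=\fk_{p(J),2}$.

\begin{theorem}[The weak threshold]\label{t.weak}
If $J\le\tilde J$ and $0\le p\le p(J)$, then $\en_{J,p}\domi\en_{\tilde J,p}$ and $\en_{J,p}$ has the FKG property. Both conclusions can fail for $p>p(J)$, in the precise sense of Proposition \ref{p.counter}(i).
\end{theorem}

Following \cite{CS}, we write $\mu\domi^\dagger\nu$ if there are $s\in(0,1]^E$ and $r\in[0,1)^E$ such that
\[
\mu\cap\ber s\domi\nu\cap\ber s\qquad\text{and}\qquad\mu\cup\ber r\domi\nu\cup\ber r .
\]
Likewise, $\mu$ has the \emph{weak$^\dagger$ FKG property} if $\mu\cap\ber s$ and $\mu\cup\ber r$ have the FKG property for some such $s$ and $r$.

\begin{theorem}[The weak$^\dagger$ threshold]\label{t.dagger}
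If $J\le\tilde J$ and $0\le p<p^\dagger(J)$, then $\en_{J,p}\domi^\dagger\en_{\tilde J,p}$ and $\en_{J,p}$ has the weak$^\dagger$ FKG property. Both conclusions can fail for $p\ge p^\dagger(J)$, in the precise sense of Proposition \ref{p.counter}(ii).
\end{theorem}

Since $p(J)$ and $p^\dagger(J)$ increase with $J$, both theorems also compare any two coupling vectors $J_2\ge J_1\ge J$.

\subsection{Ideas of the proofs and organization}
In \cite{CS}, each of \eqref{e.cap} and \eqref{e.cup} is proved by estimating one-edge conditional probabilities, checking an algebraic inequality, and applying Holley's criterion \cite{Hol}. In Section \ref{s.FK} we instead sample the intersection of two Bernoulli percolations independently of their remaining edges. This displays an increasing density and proves both inequalities at once. Concluding from a monotone density is the classical way to compare FK measures; see \cite[Theorem 3.21]{Gri}.

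The longest argument in \cite{CS} proves the positive part of Theorem \ref{t.dagger}. It builds an abstract dual Ising model and its high-temperature expansion, and changes the couplings one edge at a time using M\"obius maps. It then decomposes the graph into blocks and obtains strict inequalities from the switching lemma for random currents. We need none of these steps. Write $p=1-e^{-4L}$. Requiring an edge $e$ to be closed simply replaces $J_e$ by $J_e-2L_e$. This coupling may be negative, but the duplication argument of Ginibre \cite{Gin} only needs its average with $J_e$ to be positive. That condition is $L<J$, which is exactly $p<p^\dagger(J)$. For an earlier use of duplication with couplings of both signs, see \cite{Leb}.

Section \ref{s.general} turns inequalities for the events ``all edges of $F$ are closed'' into inequalities for all monotone events. The idea of expanding in a small parameter comes from \cite[Section 3]{CS}. Our criterion allows equality cases, which is why no reduction of the graph is needed. Section \ref{s.Ising} treats the energy field. The deduction of Theorem \ref{t.weak} from \eqref{e.move} and the two counterexamples are those of \cite{CS}; we check both counterexamples with a single formula.

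Besides the Edwards--Sokal identity, the only outside result we use is the FKG inequality \cite{FKG}: a strictly positive probability measure $\mu$ on $\{0,1\}^E$ has the FKG property if it is \emph{log-supermodular}, that is,
\[
\mu(\omega\cup\omega')\,\mu(\omega\cap\omega')\ge\mu(\omega)\,\mu(\omega')\qquad\text{for all }\omega,\omega'.
\]
For product measures, degenerate ones included, the conclusion is Harris's inequality \cite{Har}.

\section{An increasing density for the FK model}\label{s.FK}
Call a weight $u:\{0,1\}^E\to(0,\infty)$ \emph{admissible} if it is decreasing and log-supermodular, and define the probability measure $\ber p^u(\omega)\propto u(\omega)\ber p(\omega)$. For an admissible $u$ and a fixed $\alpha\subset E$,
\begin{equation}\label{e.ratio}
\eta\longmapsto u(\eta\cup\alpha)/u(\eta)\quad\text{is increasing.}
\end{equation}
Indeed, for $\eta\subset\eta'$ we have
\[
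u(\eta\cup\alpha)\,u(\eta')\le u(\eta'\cup\alpha)\,u\big(\eta\cup(\alpha\cap\eta')\big)\le u(\eta'\cup\alpha)\,u(\eta).
\]

\begin{proposition}\label{p.density}
If $u,\tilde u$ are admissible and $p,\tilde p\in[0,1]^E$, then $\ber{p\tilde p}^{u\tilde u}\domi\ber p^u\cap\ber{\tilde p}^{\tilde u}$.
\end{proposition}

\begin{proof}
By continuity, assume $0<p,\tilde p<1$. Let $(\alpha,\tilde\alpha)$ have the law $\ber p\otimes\ber{\tilde p}$ conditioned on $\alpha\cap\tilde\alpha=\emptyset$, and let $\eta\sim\ber{p\tilde p}$ be independent of it. Edge by edge, one sees that the pair $(\eta\cup\alpha,\eta\cup\tilde\alpha)$ has law $\ber p\otimes\ber{\tilde p}$ and intersection $\eta$. Therefore
\[
\big(\ber p^u\cap\ber{\tilde p}^{\tilde u}\big)(\eta)\ \propto\ \ber{p\tilde p}^{u\tilde u}(\eta)\,h(\eta),
\qquad
h(\eta)=\E_{\alpha,\tilde\alpha}\left[\frac{u(\eta\cup\alpha)}{u(\eta)}\,\frac{\tilde u(\eta\cup\tilde\alpha)}{\tilde u(\eta)}\right].
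\]
The function $h$ is increasing by \eqref{e.ratio}, and $\mu=\ber{p\tilde p}^{u\tilde u}$ is log-supermodular. The FKG inequality gives $\mu(fh)/\mu(h)\ge\mu(f)$ for every increasing $f$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.FK}]
Opening an edge changes $k$ by $0$ if its endpoints are already connected, and by $-1$ otherwise. Hence $k$ is decreasing and supermodular, and $q^k$ is admissible. Proposition \ref{p.density} with $u=q^k$ and $\tilde u=\tilde q^{\,k}$ is \eqref{e.cap}. Taking one cluster weight equal to $1$ gives \eqref{e.move}.

For the same reason, $c(\omega)=k(\omega)+|\omega|$ is increasing and supermodular, so $u(\eta)=q^{c(E\setminus\eta)}$ is admissible. Since
\[
\fk_{p,q}(\omega)\propto q^{c(\omega)}\prod_e(p_e/q)^{\omega_e}(1-p_e)^{1-\omega_e},
\]
the set of closed edges of $\fk_{p,q}$ has law $\ber{p^*}^u$, with $p^*=q(1-p)/(p+q(1-p))$. Define $\tilde u$ and $\tilde p^*$ in the same way from $(\tilde p,\tilde q)$. For the parameters $(\widehat p,q\tilde q)$, the corresponding weight is $u\tilde u$ and the corresponding parameter is
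\[
\frac{q\tilde q(1-p)(1-\tilde p)}{N+q\tilde q(1-p)(1-\tilde p)}=p^*\tilde p^*.
\]
Thus \eqref{e.cup} is Proposition \ref{p.density} applied to the sets of closed edges.
\end{proof}

\section{Stochastic domination and FKG after sprinkling}\label{s.general}
In this section $\mu$ and $\nu$ are arbitrary probability measures on $\{0,1\}^E$. We write $D$ for the set of closed edges, and for $F,F'\subset E$ we set
\begin{align*}
a(F)&=\mu(F\subset D)-\nu(F\subset D),\\
b(F,F')&=\mu(F\cup F'\subset D)-\mu(F\subset D)\,\mu(F'\subset D).
\end{align*}
Call a function $\varphi$ on subsets of $E$ \emph{good} if $\varphi\ge0$ and if $\varphi(F)=\varphi(H)=0$ implies $\varphi(F\cup H)=0$.

\begin{proposition}\label{p.criterion}
The following hold for all sufficiently small constants $\eps>0$.
\begin{enumerate}
\item[(i)] If $a$ is good, then $\mu\cup\ber{1-\eps}\domi\nu\cup\ber{1-\eps}$.
\item[(ii)] If $b(\cdot,F')$ is good for every $F'$, then $\mu\cup\ber{1-\eps}$ has the FKG property.
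\end{enumerate}
\end{proposition}

\begin{proof}
After sprinkling, the closed set is $D_\eps$, obtained by keeping each edge of $D$ independently with probability $\eps$. Decreasing events of the sprinkled configuration are the events $\{D_\eps\in A\}$, where $A$ is an increasing family of subsets of $E$. There are finitely many such families, so we may treat them one at a time in (i), and one pair at a time in (ii).

Let $F_1,\dots,F_m$ be the minimal members of $A$, and put $F_I=\bigcup_{i\in I}F_i$ for nonempty $I\subset\{1,\dots,m\}$. By inclusion--exclusion,
\[
g_A(D):=\mathbb P(D_\eps\in A\mid D)=\sum_I(-1)^{|I|+1}\eps^{|F_I|}\1_{\{F_I\subset D\}}.
\]
Distinct minimal sets are not nested, so $|F_i|<|F_I|$ whenever $i\in I$ and $|I|\ge2$.

For (i), we need the nonnegativity of
\[
\mu(g_A)-\nu(g_A)=\sum_I(-1)^{|I|+1}\eps^{|F_I|}a(F_I).
\]
A negative term has $|I|\ge2$ and $a(F_I)>0$. As $a$ is good, $a(F_i)>0$ for some $i\in I$. So for every negative term, the sum contains a positive term of strictly smaller degree in $\eps$. The sum is therefore nonnegative for small $\eps$.

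For (ii), let $A'$ be a second increasing family, with minimal members $F'_j$. Harris's inequality, applied conditionally on $D$, gives
\[
\cov\big(\1_A(D_\eps),\1_{A'}(D_\eps)\big)\ge\cov_\mu(g_A,g_{A'})
=\sum_{I,I'}(-1)^{|I|+|I'|}\eps^{|F_I|+|F'_{I'}|}\,b(F_I,F'_{I'}).
\]
A negative term has $\max(|I|,|I'|)\ge2$ and $b(F_I,F'_{I'})>0$. Since $b$ is symmetric, it is good in each variable, so $b(F_i,F'_j)>0$ for some $i\in I$ and $j\in I'$. This again supplies a positive term of strictly smaller degree.
\end{proof}

\section{The energy field of the Ising model}\label{s.Ising}
\subsection{Results}
Two propositions remain to be proved. The first one says that the thresholds are optimal.

\begin{proposition}\label{p.counter}
Let $G$ be the cycle with edges $0,1,\dots,n$, and let $p\in(0,1]^E$. Let $\tilde J$ be obtained from $J$ by strictly increasing $J_0$.
\begin{enumerate}
\item[(i)] If $\sum_{e=1}^n(p_e-p(J)_e)/p_e>1$, then $\en_{J,p}$ does not have the FKG property and is not dominated by $\en_{\tilde J,p}$. For constant parameters with $p>p(J)$, this applies to every long enough cycle.
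\item[(ii)] If $n=3$ and $p\ge p^\dagger(J)$, then for every $r\in[0,1)^E$ the measure $\en_{J,p}\cup\ber r$ does not have the FKG property and is not dominated by $\en_{\tilde J,p}\cup\ber r$.
\end{enumerate}
\end{proposition}

The second one verifies the hypotheses of Section \ref{s.general}.

\begin{proposition}\label{p.good}
Let $G$ be any finite graph, $J\le\tilde J$ and $0\le p<p^\dagger(J)$. For $\mu=\en_{J,p}$ and $\nu=\en_{\tilde J,p}$, the function $a$ and all the functions $b(\cdot,F')$ are good.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t.weak} and \ref{t.dagger}]
The optimality statements are Proposition \ref{p.counter}. By the Edwards--Sokal identity and \eqref{e.move},
\[
\en_{J,p(J)}=\fk_{p(J),2}\domi\fk_{p(\tilde J),2}\cap\ber{p(J)/p(\tilde J)}=\en_{\tilde J,p(J)},
\]
and the measure on the left has the FKG property because it is log-supermodular. Further thinning preserves domination. It also preserves the FKG property: apply Harris's inequality given the unthinned configuration, and note that conditional expectations of increasing functions are increasing in that configuration. Thinning by $p/p(J)$ proves Theorem \ref{t.weak}.

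In Theorem \ref{t.dagger}, the statements about thinning follow from Theorem \ref{t.weak} with $s=p(J)$, since $ps\le p(J)$. The statements about sprinkling follow from Propositions \ref{p.good} and \ref{p.criterion}.
\end{proof}

\subsection{Upper bounds for the two thresholds}
The identity \eqref{e.cycle} below is a form of the decomposition into signed Bernoulli measures in \cite[Section 4.2]{CS}.

\begin{proof}[Proof of Proposition \ref{p.counter}]
Fix $\eps\in(0,1]^E$. Sample the Ising spins, then from them a configuration of law $\en_{J,p}\cup\ber{1-\eps}$, and let $d_e$ be the indicator that $e$ is closed. Given the spins, the $d_e$ are independent with means $\eps_e(1-p_e\xi_e)$. Put
\[
x=e^{-2J},\qquad \theta=\tanh J=\frac{1-x}{1+x},\qquad y=\eps\,\frac{1-p+x}{1+x},\qquad z=\eps\,\frac{p-1+x}{1-x}.
\]
Let $X$ be a function of $d_1,\dots,d_n$, written as a polynomial of degree at most one in each variable.

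Let $\E_0$ denote expectation when $J_0$ is replaced by $0$. Under $\E_0$ the pairs $(\tau_e,d_e)$, $1\le e\le n$, are independent, with
\[
\E_0[\tau_e]=\theta_e,\qquad\E_0[d_e]=y_e,\qquad\E_0[d_e\tau_e]=-\theta_ez_e.
\]
As $\tau_0=\tau_1\cdots\tau_n$, we get $\E_0[X]=X(y)$ and $\E_0[X\tau_0]=\Theta X(-z)$, where $\Theta=\theta_1\cdots\theta_n>0$. Restoring $J_0$ reweights the measure by $1+\theta_0\tau_0$, so
\begin{equation}\label{e.cycle}
\E_J[X]=X(y)+\frac{\theta_0\Theta}{1+\theta_0\Theta}\,\big(X(-z)-X(y)\big).
\end{equation}
If $X(-z)>X(y)$, then $\partial_{J_0}\E_J[X]>0$ for all $J_0$, and also
\[
\cov_J(X,d_0)=-\tfrac12\eps_0p_0\,\cov_J(X,\tau_0)=-\tfrac12\eps_0p_0\,\partial_{J_0}\E_J[X]<0.
\]
When $X$ is the indicator of a decreasing event, these two facts rule out domination and the FKG property, respectively. It remains to choose $X$.

For (i), take $\eps=1$ and let $X$ indicate that at least two of the edges $1,\dots,n$ are closed. Since $1+z=p/p(J)>0$ and $z/(1+z)=(p-p(J))/p$,
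\[
X(-z)=1-\Big(1-\sum_{e=1}^n\frac{z_e}{1+z_e}\Big)\prod_{e=1}^n(1+z_e)>1\ge X(y).
\]

For (ii), take $\eps=1-r$ and $X=d_3(d_1+d_2-d_1d_2)$, which indicates that edge $3$ and at least one of the edges $1,2$ are closed. The assumption $p\ge1-x^2$ gives $0<y\le\eps x\le z$. Hence
\[
X(-z)=z_3(z_1+z_2+z_1z_2)>y_3(y_1+y_2-y_1y_2)=X(y).\qedhere
\]
\end{proof}

\begin{remark}
For constant parameters with $p>p(J)$ and any fixed $\eps>0$, the event used in (i) is a counterexample as soon as $nz/(1+z)>1$. So between the two thresholds, the sprinkling parameter in Theorem \ref{t.dagger} has to depend on the graph.
\end{remark}

\subsection{Ginibre's argument and the lower bound for the weak$^\dagger$ threshold}
For $M,U,W\in\R^E$, define
\[
\Phi(M,U,W)=Z(M+U+W)\,Z(M-U-W)-Z(M+U-W)\,Z(M-U+W).
\]
Call two edges $e,f$, possibly equal, \emph{linked} if $\partial_e\partial_f\log Z$ is not identically zero on $\R^E$. We will not need to know which pairs of edges are linked. The inequality in the next lemma is a form of Ginibre's \cite{Gin}, and his proof also gives the equality case.

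\begin{lemma}\label{l.Ginibre}
If $M>0$ and $U,W\ge0$, then $\Phi(M,U,W)\ge0$. The inequality is strict if and only if some edge of $\supp U$ is linked to some edge of $\supp W$.
\end{lemma}

\begin{proof}
Summing over two spin configurations, with $\tau=\tau(\sigma)$ and $\tau'=\tau(\sigma')$, we have
\[
\Phi(M,U,W)=2\sum_{\sigma,\sigma'}e^{M\cdot(\tau+\tau')}\,e^{U\cdot(\tau-\tau')}\sinh\big(W\cdot(\tau-\tau')\big).
\]
Expand this as an everywhere convergent power series in the coordinates of $M,U,W$. Each coefficient is a nonnegative multiple of a sum of the following form, in which we substitute $\sigma'=\sigma\rho$:
\begin{multline*}
\sum_{\sigma,\sigma'}\prod_e(\tau_e+\tau'_e)^{m_e}(\tau_e-\tau'_e)^{n_e}\\
=\Big(\sum_\sigma\prod_e\tau_e(\sigma)^{m_e+n_e}\Big)\Big(\sum_\rho\prod_e\big(1+\tau_e(\rho)\big)^{m_e}\big(1-\tau_e(\rho)\big)^{n_e}\Big).
\end{multline*}
The first factor is $0$ or $2^{|V|}$, and the second is a sum of nonnegative terms. So all coefficients of $\Phi$ are nonnegative, which proves the inequality.

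Taking logarithms of the two products in the definition of $\Phi$, we see that for any real $M,U,W$, it vanishes if and only if
\begin{equation}\label{e.mixed}
\int_{-1}^1\!\int_{-1}^1\sum_{e,f}U_eW_f\,(\partial_e\partial_f\log Z)(M+sU+tW)\,ds\,dt=0.
\end{equation}
This holds if no edge of $\supp U$ is linked to an edge of $\supp W$.

Conversely, suppose $\Phi(M,U,W)=0$ with $M>0$ and $U,W\ge0$, and let $e\in\supp U$ and $f\in\supp W$. Every monomial involving only $U_e$, $W_f$ and the coordinates of $M$ is positive at this point, so its coefficient is zero. Hence $\Phi(K,\delta\1_{\{e\}},\delta\1_{\{f\}})=0$ for all $K\in\R^E$ and $\delta>0$. Dividing \eqref{e.mixed} by $\delta^2$ and letting $\delta\to0$ gives $\partial_e\partial_f\log Z(K)=0$. So $e$ and $f$ are not linked.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.good}]
Write $p=1-e^{-4L}$, so that $0\le L<J$. For $F\subset E$, let $L^F=L\1_F$ and $F_+=\supp L^F=\{e\in F:p_e>0\}$. Given the spins, edges are closed independently, with probabilities $1-p_e\xi_e=e^{-2L_e(1+\tau_e)}$. Thus
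\begin{equation}\label{e.closed}
\en_{J,p}(F\subset D)=e^{-2\sum_{e\in F}L_e}\,\frac{Z(J-2L^F)}{Z(J)},
\end{equation}
and the same formula holds with $\tilde J$ in place of $J$.

By \eqref{e.closed}, $a(F)$ is a positive multiple of
\[
Z(\tilde J)Z(J-2L^F)-Z(J)Z(\tilde J-2L^F)=\Phi\Big(\frac{J+\tilde J}2-L^F,\ L^F,\ \frac{\tilde J-J}2\Big).
\]
The first argument is positive because $L<J\le\tilde J$. By Lemma \ref{l.Ginibre}, $a(F)\ge0$, with strict inequality exactly when some edge of $F_+$ is linked to an edge $f$ with $\tilde J_f>J_f$. This condition says that $F$ meets a fixed set of edges, so $a$ is good.

We turn to $b$. If $F_+\cap F'_+=\emptyset$, then $L^{F\cup F'}=L^F+L^{F'}$, and $b(F,F')$ is a positive multiple of
\[
Z(J)Z(J-2L^F-2L^{F'})-Z(J-2L^{F'})Z(J-2L^F)=\Phi\big(J-L^{F\cup F'},\ L^F,\ L^{F'}\big).
\]
The first argument is again positive. So $b(F,F')\ge0$, with strict inequality exactly when some edge of $F_+$ is linked to an edge of $F'_+$.

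If instead there is an edge $e\in F_+\cap F'_+$, apply the previous case to $F$ and $F'\setminus F$:
\[
\mu(F\cup F'\subset D)\ge\mu(F\subset D)\,\mu(F'\setminus F\subset D)>\mu(F\subset D)\,\mu(F'\subset D).
\]
The last inequality holds because $\mu(F\subset D)>0$ and, as $p<1$ and $p_e>0$, with positive probability $e$ is the only open edge.

In all cases $b(F,F')\ge0$, with strict inequality exactly when some edge of $F_+$ is equal or linked to an edge of $F'_+$. For fixed $F'$, this says that $F$ meets a fixed set of edges. Hence $b(\cdot,F')$ is good.
\end{proof}

\end{document}
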